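# Selective Coherence: Deciding Uninterpreted Programs That Are Not Finite State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Safety of uninterpreted programs is undecidable. It is known to be decidable for coherent programs, which may not recompute a forgotten value, and for programs that never assume an equality. We show that coherence is needed only for a marked set of function applications that includes those whose results are assumed equal. All other applications may be recomputed freely, may feed the marked ones, and may be tested by any number of disequalities. Safety of these *selectively coherent* programs is decidable, and every safe one has a quantifier-free inductive invariant whose deep atoms occur only positively. We also give a variant that contains the $k$-coherent programs and has a decidable membership problem. Both classes are infinite state, and safety is Ackermann-complete for each. Allowing one violation of our condition per execution makes safety undecidable.

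## I. Introduction

An uninterpreted program (UP) computes with function symbols about which nothing is known, except that equal arguments give equal results. Each of its paths is described by a formula in the theory of Equality with Uninterpreted Functions (EUF). The model underlies value numbering in compilers [12] and the verification of processor pipelines [4]. Feasibility of one path is easy to decide. Safety of a program with loops is undecidable [14].

Two ways of recovering decidability are known. Müller-Olm, Rüthing and Seidl [19] allow arbitrary assignments but only disequality guards. This excludes even the exit of a loop `while (x != y)`. Mathur, Madhusudan and Viswanathan [14] allow both kinds of guards but require *coherence*: no forgotten value may be computed again or affected by a later equality. They also treat $k$-coherent programs, which become coherent when $k$ ghost variables are added. Govind, Shoham and Gurfinkel [7] repaired the decidability proof for non-unary functions. They showed that a coherent program is bisimilar to a finite system and has invariants of term depth one. This explains why coherence works, and also shows how much it excludes. Two variables that iterate the same function from the same value at different speeds already violate $k$-coherence for every $k$.

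Our main result is that most of a program need not be coherent. We *mark* some applications, including all those whose results occur in an assumed equality. We require that a marked application is repeated only by another marked application, and only if its arguments and result have been kept in the meantime. Repetitions among unmarked applications are unrestricted, and the two kinds may be nested in any order. We call such programs *selectively coherent*. Marking everything covers the coherent programs, and marking nothing covers the programs without equality guards. We prove the following.

1. Safety of selectively coherent programs is decidable, and the safe ones have quantifier-free invariants (Thm. 3). The algorithm terminates on every marked UP. It returns an invariant, a bug, or an execution that violates the condition.
2. If the arguments of marked applications are also marked, then membership is decidable and ghost variables can be placed automatically (Thm. 4). This class contains the $k$-coherent programs.
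3. Safety is Ackermann-complete for both classes, and the depth of invariants has no primitive recursive bound (Thm. 5, Cor. 1).
4. Safety is undecidable if one pair of applications per execution may violate the condition, even when only one equality is ever assumed (Thm. 6).

The proof eliminates equality guards. We translate a marked UP $P$ into a program $P^\sharp$ whose control state guesses which shallow equalities hold. Guessed disequalities are checked by guards. Guessed equalities between marked values are *made* true, by replacing an application with a copy. The remaining guesses are never checked, and we show that wrong ones do no harm. The program $P^\sharp$ is then analyzed by unification.

Sec. II collects background, and Sec. III defines selective coherence. Sec. IV treats programs without equality guards, and Sec. V gives the translation. Sec. VI derives the main results and compares them with earlier work. Sec. VII proves the lower bounds, and Sec. VIII concludes.

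## II. Background

We fix a finite set of function symbols of positive arity. Formulas are quantifier-free Boolean combinations of atoms $s\approx t$, and $\models$ denotes entailment over all structures. An atom is *flat* if it has the form $x\approx y$ or $x\approx f(\vec y)$ for variables $x,y,\vec y$. Substitutions and valuations are extended to terms as usual.

ACKERMANN is the class of problems solvable in time $A(g(n))$, where $A$ is the Ackermann function and $g$ is primitive recursive. It is closed under primitive recursive reductions and under primitive recursive overhead in running time. Its complete problems are not primitive recursive [22].

We use four standard facts.

**(F1) Congruence closure [20].** Let $S$ be a finite set of terms closed under subterms, and $E$ a set of equations between terms of $S$. On $S$, the relation $E\models s\approx t$ is the least equivalence that contains $E$ and relates two applications of the same symbol whenever it relates their arguments. Moreover, $E$ together with disequalities $s_i\not\approx t_i$ is satisfiable iff $E$ entails no $s_i\approx t_i$.

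**(F2) Unification [1].** Unifiability of a finite set $E$ of equations is decidable. A unifiable $E$ has an idempotent most general unifier $\gamma$ that involves only variables of $E$ and is computable in exponential time. If a valuation $\sigma$ into a term algebra satisfies $E$, then $E$ is unifiable and $\sigma\circ\gamma=\sigma$.

**(F3) Covers [8], [6].** Given a formula $\varphi$ over variables $V\cup G$, one can compute a formula $\psi$ over $V$, its *cover*, such that $\varphi\models\psi$ and $\psi$ entails every formula over $V$ that $\varphi$ entails.

**(F4) Controlled sequences [5].** Consider a strictly lexicographically decreasing sequence in $\mathbb N^d$ whose $i$-th vector has entries at most $2^iN$. Its length is at most $A(g(d+N))$, for a fixed primitive recursive $g$.

## III. Uninterpreted Programs

Let $V$ be a finite set of variables. A *command* is a copy $x:=y$, an application $x:=f(\vec y)$, or one of $\mathbf{assume}(x=y)$ and $\mathbf{assume}(x\ne y)$. A UP is a finite directed graph whose edges are labeled by commands. It has an initial location $\ell_0$ and a set of error locations. The while-programs of [14] and [7] are included through their control-flow graphs.

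An *execution* is a finite sequence of commands. It is *feasible* if it can be run in some structure, from some valuation, with all assumptions true. An execution *of $P$* labels a path from $\ell_0$. It is an *error execution* if that path ends in an error location, and a *candidate* if all its proper prefixes are feasible. $P$ is *safe* if it has no feasible error execution.

Put $wp(x:=e,\varphi)=\varphi[e/x]$ and $wp(\mathbf{assume}(c),\varphi)=(c\Rightarrow\varphi)$. A *safe invariant* assigns a formula $\eta(\ell)$ to every location so that:

- $\eta(\ell_0)$ is valid, and $\eta(\ell)$ is unsatisfiable at error locations;
- $\eta(\ell)\models wp(a,\eta(\ell'))$ for every edge $\ell\xrightarrow{a}\ell'$.

Fix an execution $a_1\cdots a_m$. Its *values* are one initial value for each variable, created at time $0$, and one value for each application $a_t$, created at time $t$. We identify an application with the value it creates. Its *arguments* are the values it reads. We write $val_t(x)$ for the value held by $x$ after $t$ steps. Every value denotes a term over the initial values, and different values may denote the same term.

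Let $E_t$ be the set of equations between terms assumed in the first $t$ steps. We write $u\equiv_t v$ if $E_t\models u\approx v$, and $\equiv$ for $\equiv_m$. By (F1), the execution is feasible iff no assumed disequality has $\equiv$-related operands. A value $u$ is *available at time $t$* if $u\equiv_t val_t(x)$ for some $x$.

**Definition 1 (Coherence [14], [7]).** An execution is *coherent* if every step $a_t$ satisfies the following.

- *Memoizing.* If $a_t$ creates $v$, then every earlier value $u$ with $u\equiv_{t-1}v$ is available at time $t-1$.
- *Early assume.* If $a_t$ assumes an equality, then every earlier value that equals, modulo $E_{t-1}$, a term containing one of the two operands is available at time $t-1$.

A UP is coherent if all its candidates are.

In a *marked* UP or execution, some applications are designated as marked. Initial values always count as marked. Two distinct applications $f(\vec u)$ and $f(\vec v)$ of the same symbol are *twins* if $\vec u\equiv\vec v$ componentwise.

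**Definition 2 (Selective coherence).** A marked execution is *selectively coherent* if it satisfies the following.

- **(S1)** Both operands of every assumed equality are marked.
- **(S2)** Let $u,v$ be twins created at times $i<j$, at least one of them marked. Then both are marked, and $u$ and its arguments are available at every time $t$ with $i\le t<j$.

A UP is selectively coherent if its application edges can be marked so that all its candidates are selectively coherent.

Prefixes inherit both conditions, since twins of a prefix are twins of the whole execution.

**Example 1.** The end of the following program is its error location. Nested terms abbreviate consecutive applications.

```
1  x := a;  y := a;  z := n(n(a));
2  while (c != d) {
3    c := m(c);
4    x := n(x);  y := n(n(y));  z := n(n(z));
5  };
6  p := f(x, z);  assume(p == b);
7  y := n(n(y));
8  q := f(x, y);  assume(q != b);
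```

The program is safe, because the loop maintains $z\approx n(n(y))$. Mark the applications of $m$ and $f$. The equalities at the loop exit and in line 6 satisfy (S1). The only twins with a marked member are those in lines 6 and 8, and `p`, `x`, `z` are unchanged between them. So the program is selectively coherent.

No fixed number of extra variables makes it coherent. After $i$ iterations, the terms $n^j(a)$ with $i<j\le 2i$ have been computed, and `x` recomputes all of them in the next $i$ iterations. By Lemma 1 below, a coherent execution would have to keep all of them. Note that `x` flows into both final tests.

A program that assumes no equality is selectively coherent with no application marked. Programs whose only assumed equalities are predicate tests give further examples. Here a test is encoded by computing $p(\vec y)$ and comparing it with a fixed variable, and neither is used for anything else. If we mark the predicate applications, then (S2) only constrains repeated tests. In particular, it holds for Paterson's free schemes [21], which never repeat a test, even after arbitrary disequality guards are added. Finally, all coherent programs are included.

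**Lemma 1.** *A coherent execution with all applications marked is selectively coherent.*

*Proof.* Suppose a value $w$ exists but is unavailable at time $t$. Let $C$ be the set of all terms equal to $w$ modulo $E_t$. We claim that for every $s\ge t$, the set $C$ is the class of $w$ modulo $E_s$ and no variable holds a member of $C$ at time $s$.

We argue by induction on $s$. Copies and disequalities preserve the claim. An application cannot create a member of $C$, by memoizing. When an equality is assumed, no term of $C$ contains either operand, by early assume. The new equation thus rewrites no term of $C$, and the class is unchanged.

It follows that if $w$ is $\equiv$-related to a value held at time $s$, then $w$ is available from its creation until time $s$. For twins $u,v$ created at $i<j$, the value $v$ is held at time $j$ and its arguments are held at time $j-1$. This gives (S2), and (S1) is trivial. ∎

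## IV. Programs without Equality Guards

The target of our translation is a *negative program*. This is a graph like a UP, with edges labeled by pairs $(D,s)$. The guard $D$ is a finite set of disequalities between terms over $V$. The update $s$ maps each variable to a term over $V$. The edge is enabled when $D$ holds, and it performs all assignments $x:=s(x)$ simultaneously. Feasibility, safety and safe invariants are defined as before.

A *solved form* is an idempotent substitution $\theta$ on $V$. We identify it with the formula $\bigwedge_x x\approx\theta(x)$. Its *rank* is the number of variables with $\theta(x)=x$. Only those variables occur in the terms $\theta(y)$.

Decidability in the next theorem, and the backward method that proves it, are due to [19]; see also [9]. We include a proof because we need a complexity bound, and invariants that are inductive in all structures.

**Theorem 1.** *Safety of negative programs is in ACKERMANN. For a safe program, one can compute a safe invariant whose formulas are disjunctions of solved forms. For an unsafe one, one can compute a feasible error path.*

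*Proof.* We maintain a finite set $\Theta_\ell$ of solved forms for each location. Initially $\Theta_\ell$ is empty at error locations and is $\{id\}$ elsewhere. To an edge $\ell\xrightarrow{D,s}\ell'$ we associate these systems of equations:

- $\{t\approx t'\}$, for each disequality $t\not\approx t'$ in $D$;
- $\{s(x)\approx s(\theta'(x)) : x\in V\}$, for each $\theta'\in\Theta_{\ell'}$.

Their disjunction is the weakest precondition of $\bigvee\Theta_{\ell'}$ along the edge.

Suppose some $\theta\in\Theta_\ell$ unifies none of the systems of some edge leaving $\ell$. Then we replace $\theta$ by all substitutions $\gamma\circ\theta$, where $E$ ranges over the systems of that edge with $\theta(E)$ unifiable, and $\gamma$ is the unifier of $\theta(E)$ given by (F2). We repeat this step as long as possible.

*Termination.* The system $\theta(E)$ contains a nontrivial equation and mentions only variables fixed by $\theta$. So $\gamma\circ\theta$ is a solved form of smaller rank. Count the solved forms of each rank over all locations, listing the highest rank first. This vector in $\mathbb N^{|V|+1}$ decreases lexicographically. If guards have at most $d$ members, a step changes the total count from $N$ to at most $2N+d$. By (F4), the number of steps is at most Ackermannian. Each step takes time at most exponential in the size of the current data, which is a primitive recursive overhead in total.

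*Correctness.* Let $H$ be the term algebra generated by one constant per variable. Call $\sigma:V\to H$ *good at $\ell$* if no run in $H$ from $(\ell,\sigma)$ reaches an error. We claim that a valuation good at $\ell$ always satisfies a member of $\Theta_\ell$.

This holds initially. Suppose a good $\sigma$ satisfies the replaced form $\theta$, so that $\sigma\circ\theta=\sigma$. Either the edge is disabled at $\sigma$, or it leads to a valuation good at $\ell'$. In both cases $\sigma$ satisfies one of the systems $E$, and hence $\theta(E)$. By (F2), $\sigma$ satisfies $\gamma\circ\theta$. This proves the claim.

On termination, each $\theta\in\Theta_\ell$ unifies a system of each outgoing edge, and so entails that system in every structure. If $id\in\Theta_{\ell_0}$, then $\ell\mapsto\bigvee\Theta_\ell$ is a safe invariant. Otherwise, consider the valuation that sends each variable to its own constant. It satisfies no solved form other than $id$, so it is not good at $\ell_0$. A feasible error path therefore exists, and we find one by enumeration. ∎

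## V. Elimination of Equality Guards

A *type* over a finite set $W$ of variables is the set of all flat atoms over $W$ that are true under one valuation in one structure. There are finitely many types, and they can be listed using (F1). We write $[\tau]$ for the conjunction of the atoms in $\tau$ and the negations of all other flat atoms over $W$.

**Definition 3 (Translation).** Let $P$ be a marked UP. The negative program $P^\sharp$ has a new initial location, and a location $(\ell,K,\tau)$ for each location $\ell$ of $P$, set $K\subseteq V$ and type $\tau$ over $V$. This is an error location iff $\ell$ is. The set $K$ tracks the variables that hold marked values. There are three kinds of edges.

1. *Start.* For each type $\tau$, choose a representative $r(x)$ in each class of variables that $\tau$ makes equal. There is an edge from the initial location to $(\ell_0,V,\tau)$. Its guard consists of $r(x)\not\approx r(y)$ for all $(x\approx y)\notin\tau$. Its update is $x:=r(x)$ for all $x$.

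2. *Assumptions.* Let $\ell\xrightarrow{a}\ell'$ be an edge of $P$. Suppose $a$ is $\mathbf{assume}(x=y)$ and $(x\approx y)\in\tau$, or $a$ is $\mathbf{assume}(x\ne y)$ and $(x\approx y)\notin\tau$. There is an edge from $(\ell,K,\tau)$ to $(\ell',K,\tau)$ with empty guard and identity update.

3. *Assignments.* Let $\ell\xrightarrow{a}\ell'$ be an edge of $P$, where $a$ is $x:=e$, and let $\nu$ be a new variable. For each type $\pi$ over $V\cup\{\nu\}$ that restricts to $\tau$ on $V$ and contains $\nu\approx e$, there is an edge from $(\ell,K,\tau)$ to $(\ell',K',\tau')$, defined as follows.
   - If $a$ is a marked application and $(\nu\approx z)\in\pi$ for some $z\in K$, let $e^\sharp$ be one such $z$. Otherwise let $e^\sharp=e$.
   - The guard consists of $e^\sharp\not\approx w$ for all $w\in V$ with $(\nu\approx w)\notin\pi$. The update is $x:=e^\sharp$.
   - The type $\tau'$ is obtained from $\pi$ by deleting the atoms that mention $x$ and then renaming $\nu$ to $x$.
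   - If $a$ is a marked application or a copy from a variable in $K$, then $K'=K\cup\{x\}$. Otherwise $K'=K\setminus\{x\}$.

The size of $P^\sharp$ is at most doubly exponential in that of $P$. After its first edge, a path of $P^\sharp$ follows a path of $P$. We say that it *lies over* the corresponding execution. The main result of this section is that the translation is always sound, and is exact on selectively coherent executions.

**Theorem 2.** *Let $P$ be a marked UP.*

1. *If $\eta^\sharp$ is a safe invariant of $P^\sharp$, then*
$$\eta(\ell)=\bigvee_{K,\tau}\big([\tau]\wedge\eta^\sharp(\ell,K,\tau)\big)$$
*is a safe invariant of $P$.*
2. *If a feasible path of $P^\sharp$ lies over a selectively coherent execution $\rho$, then $\rho$ is feasible.*

Part 2 needs two lemmas. Fix a run of $P^\sharp$, in some structure, along a path over $\rho=a_1\cdots a_m$. Let $\sigma_t$, $K_t$ and $\tau_t$ be the valuation, set and type after the start edge and $t$ further edges.

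If $a_t$ assigns to $x$, let $\pi_t$ be the type used in that step, and put $\sigma_t^+=\sigma_{t-1}[\nu\mapsto\sigma_t(x)]$. Then $(\sigma_t,\tau_t)$ arises from $(\sigma_t^+,\pi_t)$ by deleting $x$ and renaming $\nu$ to $x$.

For a value $u$ of $\rho$, let $h(u)$ be the element that the run stores when $u$ is created. By induction on $t$, we have $\sigma_t(x)=h(val_t(x))$, and $x\in K_t$ iff $val_t(x)$ is marked.

The guess $\tau_t$ need not be the true type of $\sigma_t$. The first lemma says which part of it is reliable.

**Lemma 2.**

- (a) *If $\sigma_t(y)=\sigma_t(z)$, then $(y\approx z)\in\tau_t$. The same holds for $\sigma_t^+$ and $\pi_t$.*
- (b) *If $y,z\in K_t$ and $(y\approx z)\in\tau_t$, then $\sigma_t(y)=\sigma_t(z)$.*

*Proof.* The start edge establishes both properties, and assumptions change nothing. Let $a_t$ assign to $x$.

For $(\sigma_t^+,\pi_t)$, property (a) holds on $V$ by induction, and for pairs involving $\nu$ by the guard. It passes to $(\sigma_t,\tau_t)$ by deletion and renaming.

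For (b), the only new case has $x,z\in K_t$ with $z\ne x$ and $(\nu\approx z)\in\pi_t$. Then $z\in K_{t-1}$, and $a_t$ is a marked application or a copy from $K_{t-1}$. In either case $e^\sharp$ is a variable $y\in K_{t-1}$ with $(\nu\approx y)\in\pi_t$. Hence $(y\approx z)\in\tau_{t-1}$. By induction, $\sigma_t(x)=\sigma_{t-1}(y)=\sigma_{t-1}(z)=\sigma_t(z)$. ∎

The second lemma says that the types remember an application for as long as its arguments and result stay in the variables.

**Lemma 3.** *Let $u=f(\vec u)$ be created at time $i$, and let $j>i$. Suppose $h(u)$ and all entries of $h(\vec u)$ lie in the range of $\sigma_t$ whenever $i\le t<j$. Then $(z\approx f(\vec y))\in\tau_{j-1}$ for all variables $z,\vec y$ with $\sigma_{j-1}(z)=h(u)$ and $\sigma_{j-1}(\vec y)=h(\vec u)$.*

*Proof.* Say that a pair $(\sigma,\tau)$ *records* $u$ if $(z\approx f(\vec y))\in\tau$ for some $z,\vec y$ with $\sigma(z)=h(u)$ and $\sigma(\vec y)=h(\vec u)$. Types are closed under replacing a variable by one they declare equal. By Lemma 2(a), "some" therefore implies "all" for the pairs $(\sigma_t,\tau_t)$ and $(\sigma_t^+,\pi_t)$.

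The pair $(\sigma_i^+,\pi_i)$ records $u$ by construction. Consider an assignment $a_t$ to a variable $x$, with $i\le t<j$. If $(\sigma_{t-1},\tau_{t-1})$ records $u$, so does its extension $(\sigma_t^+,\pi_t)$. If $(\sigma_t^+,\pi_t)$ records $u$, the hypothesis lets us choose the witnesses in $(V\setminus\{x\})\cup\{\nu\}$, so $(\sigma_t,\tau_t)$ records $u$. Assumptions leave the pair unchanged. By induction, $(\sigma_{j-1},\tau_{j-1})$ records $u$. ∎

*Proof of Theorem 2.* For part 1, $\eta$ is unsatisfiable at error locations. Every valuation has a type $\tau$. It enables the start edge for $\tau$, which leaves it unchanged. So $\eta(\ell_0)$ is valid.

Now let $\sigma$ satisfy $[\tau]\wedge\eta^\sharp(\ell,K,\tau)$, and let an edge $\ell\xrightarrow{a}\ell'$ take $\sigma$ to $\sigma'$. It suffices to find an edge of $P^\sharp$ from $(\ell,K,\tau)$ to some $(\ell',K',\tau')$ that takes $\sigma$ to $\sigma'$, where $\tau'$ is the type of $\sigma'$. For an assumption this is immediate. For $x:=e$, let $\pi$ be the type of $\sigma[\nu\mapsto\sigma(e)]$. Then $\sigma(e^\sharp)=\sigma(e)$. So the guard of the edge for $\pi$ holds, its update gives $\sigma'$, and its target has the type of $\sigma'$.

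For part 2, we prove the following by strong induction on $t$.

> $(\ast_t)$ If $u,v$ are created by time $t$ and $u\equiv_t v$, then $h(u)=h(v)$, and $u$ is marked iff $v$ is.

On the values created by time $t$, let $R$ relate $u$ and $v$ when $u\equiv_t v$ and both conclusions hold. This is an equivalence. It relates the operands of each equality assumed by time $t$, by (S1) and Lemma 2(b). By (F1), it remains to show that $R$ relates applications $u=f(\vec u)$ and $v=f(\vec v)$, created at times $i<j\le t$, whenever it relates their arguments.

Such $u,v$ satisfy $u\equiv_t v$, and they are twins. By (S2), both are marked or neither is. If neither is, then $P^\sharp$ executes both unchanged, so $h(u)=f(h(\vec u))=f(h(\vec v))=h(v)$.

Suppose both are marked. By (S2), $u$ and its arguments are available at every time $s$ with $i\le s<j$. These times are less than $t$, so $(\ast_s)$ gives the hypothesis of Lemma 3. Moreover, $(\ast_{j-1})$ gives a variable $z\in K_{j-1}$ with $\sigma_{j-1}(z)=h(u)$.

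Write $a_j$ as $x:=f(\vec y)$. Since $\sigma_{j-1}(\vec y)=h(\vec v)=h(\vec u)$, Lemma 3 yields $(z\approx f(\vec y))\in\tau_{j-1}$. Hence $(\nu\approx z)\in\pi_j$. So $P^\sharp$ replaces $a_j$ by a copy from some $z'\in K_{j-1}$ with $(z\approx z')\in\tau_{j-1}$. By Lemma 2(b), $h(v)=\sigma_{j-1}(z')=h(u)$. This proves $(\ast_t)$.

Finally, let $a_t$ be $\mathbf{assume}(x\ne y)$. Then $(x\approx y)\notin\tau_t$, so $h$ separates the two operands by Lemma 2(a). By $(\ast_m)$ they are not $\equiv$-related. Hence $\rho$ is feasible. ∎

## VI. Decidability and Invariants

We can now state our main theorem.

**Theorem 3.** *There is an algorithm that terminates on every marked UP $P$ and returns one of the following:*

1. *a safe invariant, in which each formula is a disjunction of conjunctions of flat literals and equations $x\approx t$;*
2. *a feasible error execution;*
3. *a candidate that is not selectively coherent.*

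*Safety of selectively coherent UPs is in ACKERMANN, and every safe one has an invariant as in case 1.*

*Proof.* Apply Thm. 1 to $P^\sharp$. If $P^\sharp$ is safe, Thm. 2(1) gives case 1. Otherwise we obtain a feasible path over an error execution $\rho$ of $P$. If $\rho$ is feasible, we are in case 2. If not, its shortest infeasible prefix is a candidate with a feasible path over it. By Thm. 2(2), we are in case 3.

For a selectively coherent UP, some marking excludes case 3. Such a program is therefore safe iff $P^\sharp$ is safe for at least one of its finitely many markings. The complexity bound follows from Thm. 1. ∎

The algorithm does not check that the marking is suitable, and no algorithm can. Given an instance of Post's correspondence problem, let $x$ and $y$ start from $a$ and spell, with unary symbols, the two sides of an arbitrary nonempty sequence of pairs. Then run
$$x:=e(x);\quad r:=g(x);\quad x:=a;\quad y:=e(y);\quad r:=g(y),$$
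where $e,g$ are new symbols and only $g$ is marked. Some candidate violates (S2) iff the instance has a solution.

### A. Ghost Variables and Decidable Membership

Call a marking *closed* if the arguments of marked applications are marked. For closed markings, selective coherence can be recognized. The proof of the next lemma is in the Appendix.

**Lemma 4.** *Over a given finite set of variables, the selectively coherent executions with closed markings form a regular language. An automaton for it can be computed in primitive recursive time.*

Let $G$ be a set of $k$ new *ghost* variables. A *$k$-expansion* of an execution is obtained by inserting copies into ghost variables and marking some applications. Different occurrences of the same command may be marked differently. Expansion does not affect feasibility.

**Definition 4.** An execution is *$k$-tame* if it has a selectively coherent $k$-expansion with a closed marking. A UP is $k$-tame if all its candidates are.

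By Lemma 1, the $k$-coherent programs of [14] are $k$-tame. Programs that assume no equality are $0$-tame.

**Theorem 4.** *Given a UP $P$ and a number $k$, one can decide in ACKERMANN whether $P$ is $k$-tame and, if so, whether it is safe. Every safe $k$-tame UP has a computable safe invariant.*

*Proof.* Let $T$ be the set of $k$-tame executions. It is closed under prefixes and contains the empty word. It is regular, by Lemma 4 and closure under projection.

Let $R\subseteq T$ be regular. The expansions of words of $R$ that witness tameness form a regular language. Take an automaton for it, and delete the states other than the initial one that cannot reach acceptance. Regard the result as a marked UP $P_R$, with the accepting states as error locations. All its executions are selectively coherent, as they are prefixes of accepted words. (For $R=\emptyset$, take one non-error location and no edges.) By Thm. 3, we can decide whether $R$ contains a feasible word. If it does not, we obtain a safe invariant $\varphi$ of $P_R$.

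Define two regular subsets of $T$:

- $R_1$ consists of the $\rho\in T$ such that $\rho a$ is an execution of $P$ outside $T$, for some command $a$;
- $R_2$ consists of the error executions of $P$ in $T$.

Considering a shortest candidate outside $T$ shows that $P$ is $k$-tame iff $R_1$ has no feasible word. In that case, $P$ is safe iff $R_2$ has no feasible word.

Suppose $P$ is safe and $k$-tame, and put $R=R_1\cup R_2$. Every error execution of $P$ has a prefix in $R$. Add to each error location of $P_R$ a self-loop for every command over $V$. The map $\varphi$ remains a safe invariant.

Let $\psi(q)$ be the cover of $\varphi(q)$ over $V$. It is valid at the initial location and unsatisfiable at error locations. For an edge $q\xrightarrow{a}q'$ that mentions no ghost, $\varphi(q)$ entails the ghost-free formula $wp(a,\psi(q'))$. By (F3), so does $\psi(q)$. For a copy into a ghost, the same argument gives $\psi(q)\models\psi(q')$.

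Let $S(\rho)$ be the set of locations of $P_R$ reached by reading $\rho$, ignoring marks and treating ghost copies as silent. Put
$$\eta(\ell)=\bigvee_{\rho\text{ leads to }\ell\text{ in }P}\ \ \bigwedge_{q\in S(\rho)}\psi(q).$$
There are finitely many distinct disjuncts, and the subset construction computes them. The disjunct for the empty word is valid. The disjunct for $\rho$ entails the weakest precondition under $a$ of the disjunct for $\rho a$. If $\rho$ is an error execution, then $S(\rho)$ contains an error location, so its disjunct is unsatisfiable. Thus $\eta$ is a safe invariant. ∎

### B. Relationship to Earlier Work

The procedures of [14] and [7] summarize an execution by one of finitely many states. Later work carries this approach to axioms [15] and to regular sets of formulas [16]. Our translation keeps unbounded terms in the variables, and Sec. VII shows that a finite summary of feasibility is impossible for our classes. On the other hand, [14] also handles recursion, which we cannot (Thm. 6).

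The difficulty with non-unary functions found in [7] arises when $f(a,w)$ and $f(b,w)$ are computed, $w$ is dropped, and $a=b$ is assumed later. In $P^\sharp$, such a path has guessed $a\approx b$ before the second application, which becomes a copy. Thms. 3 and 4 also show that the search for invariants of increasing depth suggested in [7] succeeds on all safe programs in our classes.

The distinction between marked and unmarked applications follows the *positive equality* method of Bryant, German and Velev [3], refined by Lahiri et al. [13]. For a single formula, that method interprets freely the applications that are never assumed equal, and eliminates applications by reusing earlier results. Our contribution is a condition under which this can be done for all paths through a program with loops, using only the program's own variables.

The transfer of invariants between automata in Thm. 4 is the idea of trace abstraction [10], which Hong et al. [11] apply to UPs within a refinement loop.

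## VII. Lower Bounds

A *reset counter system* is a finite automaton with counters over $\mathbb N$, initially zero. It can increment a counter, decrement a positive counter, or reset a counter to zero. Reachability of a control state is ACKERMANN-hard [24], [22]. The same problem was used for polynomial automata in [2]. For programs with disequality guards, the lower bound given in [19] is PSPACE.

**Theorem 5.** *Safety is ACKERMANN-complete for selectively coherent UPs, and for $k$-tame UPs for every $k$. Hardness holds with one unary function and no assumed equality.*

*Proof.* The upper bounds are in Thms. 3 and 4. For hardness, represent each counter by two variables $lo$ and $hi$, both initialized to $a$.

| Operation | Commands |
|---|---|
| increment | $hi:=f(hi)$ |
| decrement | $\mathbf{assume}(lo\ne hi);\ lo:=f(lo)$ |
| reset | $lo:=hi$ |

The two variables always denote terms $f^\alpha(a)$ and $f^\beta(a)$, and $\beta-\alpha$ follows the counter. On a feasible execution, $\alpha\ne\beta$ at every decrement, so the counter never becomes negative. Conversely, every run of the counter system is feasible in $\mathbb N$, with $f$ the successor function. ∎

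In this encoding, $i$ increments followed by $j$ decrements are feasible iff $j\le i$. So the feasible executions of a program in our classes need not be those of any finite system.

**Corollary 1.** *No primitive recursive function of the program size bounds the term depth needed for safe invariants in either class.*

*Proof.* Given such a bound, we could list all assignments of formulas of that depth to locations, up to propositional equivalence, and check each of them. This would decide safety in primitive recursive time. ∎

The next theorem shows that (S2) tolerates no exception. It also shows that closed markings are needed in Thm. 4.

**Theorem 6.** *Safety is undecidable for each of the following classes.*

1. *Marked UPs in which every candidate assumes at most one equality, satisfies (S1), violates (S2) for at most one pair of twins, and becomes selectively coherent after inserting copies into two ghost variables.*
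2. *UPs with pushdown control and no assumed equality.*

*Proof.* For part 1, we reduce from the undecidable problem of whether a two-counter machine, started with zero counters, reaches its final state with zero counters [17]. Encode the machine as in Thm. 5, replacing each zero test by a reset. Add variables $p$ and $q$, initialized to $a$, and further variables $r$ and $c$.

- Each increment also runs $r:=g(p);\ \mathbf{assume}(r\ne c);\ p:=f(p)$.
- Each decrement also runs $q:=f(q)$.
- From the final state, $r:=g(q);\ \mathbf{assume}(r=c)$ leads to the error location.

Consider a feasible execution that reaches the final state after $I$ increments and $J$ decrements. The difference $I-J$ is the sum of the final counters and of the amounts erased by resets. So $J\le I$, with equality iff all zero tests were correct and both counters are zero.

The execution has assumed $g(f^j(a))\not\approx c$ for all $j<I$. To reach the error it must assume $g(f^J(a))\approx c$, which is infeasible if $J<I$. Conversely, a correct run ending with zero counters has $J=I$. Its error execution is feasible in $\mathbb N$, with $f$ the successor, $g$ the identity, $a=0$ and $c=I$.

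Mark the applications of $g$. Then (S1) holds. The one equality identifies no two of the terms $f^j(a)$, as the same structure with $c=J$ shows. So the only possible twins with a marked member are the final application of $g$ and the earlier one on $f^J(a)$. Copying $p$ and $r$ into ghosts directly after the earlier one establishes (S2).

For part 2, control-state reachability is undecidable for pushdown systems with one resettable counter [23, Thm. 1]. Encode the counter as in Thm. 5. ∎

## VIII. Conclusion

Decidable verification of uninterpreted programs does not require the whole computation to be coherent. It suffices to control the repetitions of a marked set of applications that includes those assumed equal. This condition covers both coherent programs and programs with only disequality guards, and it allows the two kinds of computation to depend on each other. Quantifier-free invariants remain complete. Their negative literals stay flat, while their positive literals may need non-primitive-recursive depth.

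Our results concern safety of non-recursive programs, and selective coherence is a sufficient condition for having an invariant, not a necessary one. Two questions remain. The lower bound uses unboundedly many disequality tests on unmarked values, so the exact complexity with a single such test, as in checking a final assertion, is open. It is also open which of the axioms treated in [15] can be combined with unrestricted recomputation.

## References

[1] F. Baader and W. Snyder. Unification theory. *Handbook of Automated Reasoning*, 2001.

[2] M. Benedikt, T. Duff, A. Sharad, and J. Worrell. Polynomial automata: Zeroness and applications. LICS 2017.

[3] R. E. Bryant, S. German, and M. N. Velev. Processor verification using efficient reductions of the logic of uninterpreted functions to propositional logic. *ACM TOCL* 2(1), 2001.

[4] J. R. Burch and D. L. Dill. Automatic verification of pipelined microprocessor control. CAV 1994.

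[5] D. Figueira, S. Figueira, S. Schmitz, and Ph. Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's Lemma. LICS 2011.

[6] S. Ghilardi, A. Gianola, and D. Kapur. Computing uniform interpolants for EUF via (conditional) DAG-based compact representations. CILC 2020.

[7] H. Govind V K, S. Shoham, and A. Gurfinkel. Logical characterization of coherent uninterpreted programs. FMCAD 2021. arXiv:2107.12902.

[8] S. Gulwani and M. Musuvathi. Cover algorithms and their combination. ESOP 2008.

[9] S. Gulwani and A. Tiwari. Assertion checking unified. VMCAI 2007.

[10] M. Heizmann, J. Hoenicke, and A. Podelski. Refinement of trace abstraction. SAS 2009.

[11] W. Hong, Z. Chen, Y. Du, and J. Wang. Trace abstraction-based verification for uninterpreted programs. FM 2021.

[12] G. A. Kildall. A unified approach to global program optimization. POPL 1973.

[13] S. K. Lahiri, R. E. Bryant, A. Goel, and M. Talupur. Revisiting positive equality. TACAS 2004.

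[14] U. Mathur, P. Madhusudan, and M. Viswanathan. Decidable verification of uninterpreted programs. POPL 2019. arXiv:1811.00192.

[15] U. Mathur, P. Madhusudan, and M. Viswanathan. What's decidable about program verification modulo axioms? TACAS 2020. arXiv:1910.10889.

[16] U. Mathur, D. Mestel, and M. Viswanathan. The decision problem for regular first order theories. POPL 2025. arXiv:2410.17185.

[17] M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

[18] W. Thomas. Languages, automata, and logic. *Handbook of Formal Languages*, vol. 3, 1997.

[19] M. Müller-Olm, O. Rüthing, and H. Seidl. Checking Herbrand equalities and beyond. VMCAI 2005.

[20] G. Nelson and D. C. Oppen. Fast decision procedures based on congruence closure. *J. ACM* 27(2), 1980.

[21] M. S. Paterson. *Equivalence Problems in a Model of Computation*. PhD thesis, University of Cambridge, 1967.

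[22] S. Schmitz. Complexity hierarchies beyond Elementary. *ACM TOCT* 8(1), 2016.

[23] S. Schmitz and G. Zetzsche. Coverability is undecidable in one-dimensional pushdown vector addition systems with resets. RP 2019. arXiv:1906.07069.

[24] Ph. Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. MFCS 2010.

## Appendix: Proof of Lemma 4

An automaton checks (S1) and closedness by tracking the variables that hold marked values. Fix an execution $a_1\cdots a_m$ with both properties. We restate (S2) using a local version of congruence closure, and then express the restatement in monadic second-order logic (MSO) over words.

**Local closure.** Let $\sim_t$ be the least equivalence on the values created by time $t$ that satisfies two rules.

- (i) The operands of each equality assumed by time $t$ are related.
- (ii) Let $u=f(\vec u)$ and $v=f(\vec v)$ be marked and created at times $i<j\le t$. If their arguments are related, and $u$ is related to a value held at time $j-1$, then $u$ and $v$ are related.

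For $s\le t$ we have ${\sim_s}\subseteq{\sim_t}\subseteq{\equiv_t}$. An unmarked value is $\sim_t$-related only to itself. Let (S2′) be (S2) with each $\equiv_t$ replaced by $\sim_t$, in the definitions of both twins and availability.

We claim that if (S2) or (S2′) holds, then for every $t$:

> $(\dagger_t)$ If $u,v$ are created by time $t$ and $u$ is marked, then $u\equiv_t v$ iff $u\sim_t v$.

We use strong induction on $t$. On the values created by time $t$, let $R$ relate $u,v$ if $u\sim_t v$, or if both are unmarked and $u\equiv_t v$. This is an equivalence contained in $\equiv_t$, and it contains the assumed equalities.

Let $u,v$ be applications of the same symbol, created at $i<j\le t$, with $R$-related arguments. If both are unmarked, they are $R$-related. Otherwise, by closedness, one of them has only marked arguments. The arguments are then $\sim_t$-related, so $u,v$ are twins in both senses.

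Whichever of (S2) and (S2′) holds, both applications are marked, and $u$ is available at time $j-1$ in the corresponding sense. By $(\dagger_{j-1})$, the value $u$ is $\sim_{j-1}$-related to a value held at that time. Rule (ii) gives $u\sim_t v$. By (F1), $R$ equals $\equiv_t$ on these values, which proves $(\dagger_t)$.

For a closed marking, (S2) and (S2′) only compare pairs of values of which at least one is marked. Hence each of the two conditions implies the other.

**Definability.** We name a value by any pair $(t,x)$ such that it is $val_t(x)$. Whether two pairs name the same value is MSO-definable, by following copies and unchanged variables. So are the creation time, symbol, arguments and mark of a value.

Call a pair of values *adjacent* if it has the form $(val_{s-1}(x),val_s(y))$ with $1\le s\le t$. The relation $\sim_t$ is generated by its adjacent pairs, by induction on derivations. Indeed, the pairs in rule (i) are adjacent. In rule (ii), $u$ is already related to some $u'$ held at time $j-1$, and $(u',v)$ is an adjacent pair of $\sim_t$.

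A set $X$ of adjacent pairs is encoded by $|V|^2$ sets of positions. The equivalence $\langle X\rangle$ that it generates is MSO-definable, since transitive closure is. Now $u\sim_t v$ holds iff $(u,v)\in\langle X\rangle$ for every $X$ such that $\langle X\rangle$ satisfies (i) and (ii). This is an MSO formula in $u$, $v$ and $t$.

Thus (S2′) is expressed by an MSO sentence computable from the variables and function symbols. The Büchi–Elgot–Trakhtenbrot theorem [18] converts it into a finite automaton in primitive recursive time. ∎
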